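\documentclass[12pt,reqno]{amsart}
\usepackage{times}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{open}[thm]{Open Problem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ER}{Erd\H{o}s-R\'enyi}
\newcommand{\bd}[1]{\mathbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ntype}{n_{\mathrm{type}}}
\newcommand{\nrank}{n_{\mathrm{rank}}}
\DeclareMathOperator{\EE}{E}

\begin{document}

\title[On Blockmodels and Vertex Random Graphs]{On Blockmodels That Are, and Are Not, Vertex Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a vertex-edge random graph, $n$ vertices receive independent random
positions and are joined with probabilities given by a kernel. It is a
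vertex random graph if some binary ($\{0,1\}$-valued) kernel gives the
same distribution. Beer, Fill, Janson, and Scheinerman proved that this
is impossible for a constant kernel $p\in(0,1)$ when $n\ge4$, and for a
non-binary kernel with $q$ types when $n\ge4q+4$. We reduce the latter
bound to $8\log_2q+4$, and we reduce their bound for kernels of rank~$r$
from $4r+4$ to $r+4$. Both new bounds are optimal up to a factor of
$2+o(1)$. We also answer the two open problems posed by those authors.
\end{abstract}


\maketitle

\section{Introduction}

Many random graphs are built in two stages. Each vertex first receives
an independent random position, and each pair of vertices then tosses a
coin whose bias is a function, the \emph{kernel}, of the two positions.
An \ER\ graph makes no use of the positions. A random geometric graph
makes no use of the coins, since its kernel is \emph{binary}. A
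stochastic blockmodel, in which a position is one of $q$ types,
typically uses both.

Beer, Fill, Janson, and Scheinerman~\cite{BFJS} call the two-stage model
a vertex-edge random graph and its binary case a vertex random graph.
They asked whether, for a fixed number~$n$ of vertices, the coins can
always be eliminated by a different choice of positions and kernel.
Their main theorem says that they cannot: for $n\ge4$ and $0<p<1$, the
\ER\ graph $\bd G(n,p)$ is not a vertex random graph. They reach the same
conclusion for every non-binary kernel of rank at most~$r$, and hence
for one with $r$ types, provided that $n\ge4r+4$. They leave open whether
\emph{any} non-binary kernel gives a vertex random graph on four or more
vertices.

One way to exclude a binary kernel is to show that the distribution of
the graph determines the kernel. This is the subject of finite forcing,
which grew out of the work of Chung, Graham, and Wilson~\cite{CGW}; see
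Lov\'asz and S\'os~\cite{LSos} and Lov\'asz and Szegedy~\cite{LSzforce}.
For $q\ge2$ types, the best bounds we know of are those of Grzesik,
Kr\'al', and Pikhurko~\cite{GKP}: $4q^2-q$ vertices suffice, and $2q+1$
suffice if the types have distinct degrees. No uniqueness argument can
work with fewer than $q$ vertices (Remark~\ref{rmk:cliques}).

How many vertices, then, does it take before the coins become
indispensable? Write $\ntype(q)$ for the least~$n$ at which no non-binary
kernel with at most $q$ types gives a vertex random graph, and
$\nrank(r)$ for the corresponding number for rank at most~$r$. We
determine the order of growth of both:
\begin{gather}
  (4-o(1))\log_2q\ \le\ \ntype(q)\ \le\ 8\log_2q+4, \label{eq:types}\\
  \lfloor r/2\rfloor+3\ \le\ \nrank(r)\ \le\ r+4. \label{eq:rank}
\end{gather}

After the definitions in Section~\ref{sect:kernels}, we prove the upper
bound in~\eqref{eq:types} in Section~\ref{sect:types}. It comes from a
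criterion whose simplest case is the main theorem of~\cite{BFJS} and
which also covers many kernels of infinite rank. The upper bound
in~\eqref{eq:rank} is proved in Section~\ref{sect:rank}. Can a non-binary
kernel give a vertex random graph when $n$ is large? It can, and
Section~\ref{sect:yes} has three constructions. Two supply the lower
bounds in \eqref{eq:types} and~\eqref{eq:rank}. The third alters an
arbitrary kernel on a set of small measure so that it gives a vertex
random graph for every~$n$. We do not determine the leading constants in
\eqref{eq:types} and~\eqref{eq:rank}; see Section~\ref{sect:open}.

\section{Kernels and Random Graphs}
\label{sect:kernels}

All graphs are simple, and $v(F)$ and $e(F)$ are the numbers of vertices
and edges of~$F$. A random graph on $[n]=\{1,\dots,n\}$ is identified
with its distribution. Results of~\cite{BFJS} are numbered as in the
arXiv version dated October 2010.

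\begin{dfn}[Vertex-edge and vertex random graphs]
A \emph{kernel} is a symmetric measurable function
$\phi:\XX\times\XX\to[0,1]$ on a probability space $(\XX,\mu)$; the space
is regarded as part of the kernel. It is \emph{binary} if
$\phi\in\{0,1\}$ almost everywhere. The \emph{vertex-edge random graph}
$\bd G(n,\phi)$ is obtained by drawing $X_1,\dots,X_n$ independently
from~$\mu$ and then making each pair $ij$ an edge with probability
$\phi(X_i,X_j)$, with conditionally independent choices. Any
kernel~$\psi$, on any space, with $\bd G(n,\psi)=\bd G(n,\phi)$ is a
\emph{representation} of $\bd G(n,\phi)$. A \emph{vertex random graph}
(VRG) is one that has a binary representation.
\end{dfn}

\begin{dfn}[Types and rank]
A kernel has $q$ \emph{types} if $|\XX|=q$. The \emph{eigenvalues} of a
kernel are those of the self-adjoint Hilbert--Schmidt operator
$(Tg)(x)=\int\phi(x,y)g(y)\,\mu(dy)$ on $L^2(\mu)$, listed with
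multiplicity. Its \emph{rank} is the number of nonzero eigenvalues.
\end{dfn}

If $\bd G(n,\phi)$ is a VRG, then so is $\bd G(m,\phi)$ for $m<n$. Thus
$\ntype(q)$ and $\nrank(r)$ are true thresholds. Both are at least~$4$,
because $\bd G(3,\phi)$ is always a VRG \cite[Theorem~4.4]{BFJS}.

For a graph $F$ with vertices in $[n]$, its \emph{density} is
$$
t(F,\phi):=\EE\prod_{ij\in E(F)}\phi(X_i,X_j)=\Pr\{F\subseteq\bd G(n,\phi)\}.
$$
Let $\FF_n$ be the set of connected graphs $F$ with $2\le v(F)\le n$.
Densities are multiplicative over components, and they determine the
distribution by inclusion--exclusion. This gives the following test.

\begin{lemma}
\label{lem:test}
$\bd G(n,\phi)=\bd G(n,\psi)$ if and only if $t(F,\phi)=t(F,\psi)$ for
all $F\in\FF_n$.\qed
\end{lemma}

As in~\cite{BFJS}, we use two standard formulas for the
eigenvalues~$\lambda_i$ of~$\phi$:
\begin{gather}
t(C_k,\phi)=\sum_i\lambda_i^k\qquad(k\ge3),\label{eq:cycles}\\
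\EE\bigl[\phi(X_1,X_2)(1-\phi(X_1,X_2))\bigr]=t(K_2,\phi)-\sum_i\lambda_i^2.\label{eq:defect}
\end{gather}
Our constructions also need a fact about power sums. It holds because
the matrix $(ks_i^{k-1})$ is a Vandermonde matrix with rescaled rows and
columns.

\begin{lemma}
\label{lem:jac}
The map $(s_1,\dots,s_m)\mapsto\bigl(\sum_is_i^k\bigr)_{k=2}^{m+1}$ has
nonsingular Jacobian wherever the $s_i$ are positive and distinct.\qed
\end{lemma}

\section{Blockmodels with few types are not vertex random graphs}
\label{sect:types}

Our main result is the following.

\begin{thm}
\label{thm:types}
Let $\phi$ be a non-binary kernel with at most $q$ types. If
$$
n\ge4\lfloor2\log_2q\rfloor+4,
$$
then $\bd G(n,\phi)$ is not a vertex random graph.
\end{thm}

We derive it from a more general theorem, which requires a definition. A
polynomial is \emph{multi-affine} if it has degree at most one in each
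variable.

\begin{dfn}[Identity]
An \emph{$a\times b$ identity} is a nonzero real multi-affine
polynomial~$P$ in the entries $z_{ij}$ of an $a\times b$ matrix. A
kernel~$\phi$ \emph{satisfies}~$P$ if the function
$$
P_\phi(\bd x,\bd y):=P\bigl((\phi(x_i,y_j))_{i\le a,\,j\le b}\bigr)
$$
vanishes for almost every $(\bd x,\bd y)\in\XX^a\times\XX^b$.
\end{dfn}

\begin{thm}
\label{thm:identity}
Suppose that $\phi$ satisfies an $a\times b$ identity~$P$ and that
$n\ge2(a+b)$. Then every representation of $\bd G(n,\phi)$ satisfies~$P$.
Moreover, either all the representations are binary or none is.
\end{thm}

With $a=b=1$ and $P(z)=z-p$, this is \cite[Theorem~4.2]{BFJS}.

The proof uses two lemmas, both essentially due to Lov\'asz and Szegedy.
The first is a bipartite case of the unlabeling argument
in~\cite[Section~3.1]{LSzforce}, and the second is found
in~\cite{LSztop}. We include short proofs. What we add is their
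combination, together with the observation that a kernel with $q$ types
always satisfies an identity of logarithmic size.

For disjoint $I,J\subseteq[n]$, let $A_{IJ}$ be the submatrix of the
adjacency matrix of $\bd G(n,\phi)$ with rows~$I$ and columns~$J$.

\begin{lemma}
\label{lem:box}
Let $I,I',J,J'\subseteq[n]$ be disjoint, with $|I|=|I'|=a$ and
$|J|=|J'|=b$. Then $\phi$ satisfies the $a\times b$ identity~$P$ if and
only if
\begin{equation}
\label{eq:box}
\EE\bigl[P(A_{IJ})\,P(A_{IJ'})\,P(A_{I'J})\,P(A_{I'J'})\bigr]=0.
\end{equation}
\end{lemma}

\begin{proof}
The $4ab$ entries of the four matrices belong to distinct pairs of
vertices, so they are independent given the positions. The product
in~\eqref{eq:box} is multi-affine in these entries. Its expectation is
therefore
$$
\iint\left[\int P_\phi(\bd x,\bd y)P_\phi(\bd x',\bd y)\,\mu^b(d\bd y)\right]^2
\mu^a(d\bd x)\,\mu^a(d\bd x').
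$$
This is the squared Hilbert--Schmidt norm of $SS^*$, where
$S:L^2(\mu^b)\to L^2(\mu^a)$ is the integral operator defined
by~$P_\phi$. It is zero exactly when $S=0$, that is, when $P_\phi=0$
almost everywhere.
\end{proof}

\begin{lemma}
\label{lem:patterns}
If $\phi$ is non-binary and $I,J\subseteq[n]$ are disjoint sets of sizes
$a,b\ge1$, then $\Pr\{A_{IJ}=B\}>0$ for every $B\in\{0,1\}^{a\times b}$.
\end{lemma}

\begin{proof}
Let $h:=\min(\phi,1-\phi)$. Two applications of Jensen's inequality give
\begin{align*}
\Pr\{A_{IJ}=B\}
&\ge\int\Bigl[\int\prod_{i=1}^ah(x_i,y)\,\mu(dy)\Bigr]^b\mu^a(d\bd x)\\
&\ge\Bigl[\int\Bigl(\int h(x,y)\,\mu(dx)\Bigr)^a\mu(dy)\Bigr]^b
\ge\bigl[\EE h(X_1,X_2)\bigr]^{ab}>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Condition~\eqref{eq:box} involves only the distribution of the graph. So
by Lemma~\ref{lem:box} every representation satisfies~$P$.

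Suppose that there are both a binary and a non-binary representation.
In the binary one, $A_{IJ}$ is almost surely equal to the matrix of
kernel values, and hence $P(A_{IJ})=0$ almost surely. By
Lemma~\ref{lem:patterns}, applied to the non-binary one, $A_{IJ}$ takes
every value in $\{0,1\}^{a\times b}$ with positive probability. Thus $P$
vanishes on $\{0,1\}^{a\times b}$. A multi-affine polynomial is determined
by its values there, so $P$ is the zero polynomial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Let $k:=\lfloor2\log_2q\rfloor+1$, so that $2^k>q^2$. The multi-affine
polynomials in $k^2$ variables form a vector space of dimension
$2^{k^2}$. Requiring $P_\phi$ to vanish on $\XX^k\times\XX^k$ imposes at
most $q^{2k}<2^{k^2}$ homogeneous linear conditions on~$P$. Hence $\phi$
satisfies a $k\times k$ identity. Since $n\ge4k$ and $\phi$ is
non-binary, Theorem~\ref{thm:identity} shows that no representation is
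binary.
\end{proof}

Theorem~\ref{thm:identity} does not require finite rank. In the next two
examples the distribution~$\mu$ of the positions is arbitrary.

\begin{example}[Rational kernels]
Let $\XX\subseteq\RR^d$ and $\phi=g_1/g_2$, where $g_1$ and $g_2$ are
polynomials of degree at most $\Delta\ge1$ in each of their two vector
arguments and $g_2$ has no zero on $\XX\times\XX$. For $a=b=k$, the
function $P_\phi(\bd x,\bd y)\prod_{i,j}g_2(x_i,y_j)$ is a polynomial of
degree at most $k\Delta$ in each of $2k$ points, and it depends linearly
on~$P$. Comparing dimensions, we obtain an identity as soon as
$$
2^k>\binom{k\Delta+d}{d}^2.
$$
Since $\binom{k\Delta+d}{d}\le[e(1+k\Delta/d)]^d$, a non-binary kernel of
this form gives no VRG for $n\ge Cd\log(\Delta+1)$, where $C$ is an
absolute constant.

For the kernel $\phi(x,y)=e^{x+y}/(1+e^{x+y})$ of the
$\beta$-model~\cite{CDS} there is the explicit identity
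$$
z_{11}z_{22}(1-z_{12})(1-z_{21})-z_{12}z_{21}(1-z_{11})(1-z_{22}),
$$
so $\bd G(n,\phi)$ is not a VRG for any $n\ge8$.
\end{example}

\begin{example}[Noisy threshold and geometric graphs]
Let $\psi$ be a binary kernel for which the matrix $(\psi(x_i,y_j))$
almost never equals a certain $B\in\{0,1\}^{a\times b}$. For
$0\le\alpha<\beta\le1$, the kernel $\phi=\alpha+(\beta-\alpha)\psi$
describes independent additions and deletions of edges. It satisfies
$$
\prod_{B_{ij}=1}(z_{ij}-\alpha)\prod_{B_{ij}=0}(z_{ij}-\beta).
$$
So if $\phi$ is non-binary, it gives no VRG for $n\ge2(a+b)$. For random
threshold graphs, $B$ can be the $2\times2$ identity matrix, and $n\ge8$
is enough. For random geometric graphs in $\RR^d$, take $a=d+2$ and let
$B$ have all $2^a$ possible columns; this works because Euclidean balls
shatter no set of $d+2$ points.
\end{example}

\section{Kernels of finite rank}
\label{sect:rank}

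The next theorem improves Propositions 5.5 and~5.7 of~\cite{BFJS}, which
require $n\ge6$ for rank one and $n\ge4r+4$ for rank~$r$. In particular,
it shows that $\nrank(1)=4$.

\begin{thm}
\label{thm:rank}
Let $\phi$ have finite rank~$r$. Suppose that $n\ge r+4$, or that $r=1$
and $n\ge4$. Then all representations of $\bd G(n,\phi)$ have the same
multiset of nonzero eigenvalues. If $\phi$ is non-binary, then
$\bd G(n,\phi)$ is not a vertex random graph.
\end{thm}

We count cycles, as is done in~\cite{BFJS}, but we extract more from the
counts by considering sign changes. That method is classical for equal
sums of powers; see Steinig~\cite{Steinig}, and see~\cite{MSW} for recent
work on recovery from power sums. We need a version in which the numbers
have arbitrary signs and one of the two lists may be infinite.

\begin{lemma}
\label{lem:powers}
Let $\lambda_1,\dots,\lambda_r$ and $\kappa_1,\kappa_2,\dots$ be nonzero
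real numbers, the second list being finite or infinite with
$\sum_j\kappa_j^4<\infty$. If $\sum_i\lambda_i^k=\sum_j\kappa_j^k$ for
$k=4,\dots,r+4$, then the two lists agree as multisets.
\end{lemma}

\begin{proof}
For $u\ne0$, say that $z$ lies \emph{beyond}~$u$ if $z/u>1$, and put
$$
D(u):=\#\{j:\kappa_j\text{ is beyond }u\}-\#\{i:\lambda_i\text{ is beyond }u\}.
$$
This function is integer-valued and has bounded support. It is locally
constant on the set~$\Omega$ of nonzero numbers that occur in neither
list. Its jump at any $z\ne0$ is, up to sign, the difference between the
multiplicities of~$z$ in the two lists. So it suffices to show that $D=0$
almost everywhere.

For $z\ne0$ of either sign and $k\ge4$ we have
$\int\bd1(z/u>1)\,|u|^3u^{k-4}\,du=z^k/k$. Summing over the two lists,
which is justified by $\sum_j\kappa_j^4<\infty$, we get
\begin{equation}
\label{eq:orth}
\int D(u)\,|u|^3Q(u)\,du=0\quad\text{for every polynomial $Q$ of degree at most $r$.}
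\end{equation}

We claim that $D$ changes sign at most $r$ times on~$\Omega$. Let
$u_0<\dots<u_m$ be points of~$\Omega$ at which $D$ is nonzero with
alternating signs. Each of the $m$ consecutive pairs contains exactly one
point where $D$ is negative. Let $u_i$ be such a point.
\begin{itemize}
\item If some $u_j$ lies beyond~$u_i$, the nearest one is $u_{i-1}$ or
$u_{i+1}$, and $D\ge1$ there. As we move away from the origin, $D$
increases only when we pass a term of the $\lambda$-list, and by at most
one for each term. So at least two such terms lie between these points.
\item Otherwise $i\in\{0,m\}$, so $u_i$ belongs to at most one consecutive
pair. Since $D(u_i)<0$, some term of the $\lambda$-list lies
beyond~$u_i$.
\end{itemize}
The intervals used for different points~$u_i$ are disjoint, and each
contains at least as many terms of the $\lambda$-list as there are pairs
containing~$u_i$. Hence $m\le r$, as claimed.

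We can therefore cut $\RR$ at no more than $r$ points into intervals on
which $D|_\Omega$ is alternately nonnegative and nonpositive. Let $Q$ be
the polynomial with simple roots at the cuts and no other roots, with its
sign chosen so that $DQ\ge0$ on~$\Omega$. Then \eqref{eq:orth} gives $D=0$
almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $\psi$ be any representation, with operator~$T'$ and nonzero
eigenvalues~$\kappa_j$. If $n\ge r+4$, the first assertion follows from
\eqref{eq:cycles} and Lemma~\ref{lem:powers}.

Now let $r=1$ and $n\ge4$. Write $\phi(x,y)=\lambda g(x)g(y)$ with
$\|g\|_2=1$. The path with $j$ edges has density
$m_j=\langle T^j\bd1,\bd1\rangle=\lambda^j\langle g,\bd1\rangle^2$. Since
$m_1>0$, both $\lambda$ and all the $m_j$ are positive. The paths with two
and three edges have the same densities for~$\psi$, so $f:=T'\bd1$
satisfies
$$
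\langle T'f,f\rangle/\langle f,f\rangle=m_3/m_2=\lambda.
$$
Thus some $\kappa_j$ is at least~$\lambda$. As
$\sum_j\kappa_j^4=\lambda^4$ by~\eqref{eq:cycles}, it equals~$\lambda$ and
there are no others.

In both cases the right side of~\eqref{eq:defect} is the same for~$\psi$
as for~$\phi$. So $\psi$ is binary only if $\phi$ is.
\end{proof}

\begin{remark}
\label{rmk:cliques}
The first assertion of Theorem~\ref{thm:rank} fails for $n=r+1$. Take
types of distinct positive masses $s_1,\dots,s_r$ with sum less than~$1$,
and join two vertices when they have the same one of these types. Give
the remaining mass to an isolated type. The nonzero eigenvalues are
the~$s_i$, and $t(F,\phi)=\sum_is_i^{v(F)}$ for $F\in\FF_n$. By
Lemma~\ref{lem:jac} and the inverse function theorem, we can add one more
clique of small mass and adjust $s_1,\dots,s_r$ so that the power sums of
orders $2,\dots,r+1$ do not change. By Lemma~\ref{lem:test}, this gives a
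representation of rank $r+1$.

Open Problem~5.4 of~\cite{BFJS} asks whether, for some $n\ge4$, two
representations can have different multisets of nonzero squared
eigenvalues. Thus they can, for every such~$n$.
\end{remark}

\section{Some non-binary kernels do give vertex random graphs}
\label{sect:yes}

Open Problem~5.1 of~\cite{BFJS} asks whether a VRG on $n\ge4$ vertices can
have a non-binary representation. Each of the three theorems in this
section shows that it can, for every~$n$. The constructions all borrow a
device from the proof of the approximation theorem
\cite[Theorem~3.3]{BFJS}: a vertex carries a label, or a table of random
entries indexed by labels, or both. There, repeated labels cause a small
error. Our task is to make the error cancel exactly.

\subsection{Few types}

\begin{thm}
\label{thm:fewtypes}
For every $n\ge2$ there are a non-binary kernel~$\phi$ and a binary
kernel~$\psi$ with $\bd G(n,\phi)=\bd G(n,\psi)$, each having at most
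$$
2^{\,n/4+O(\sqrt{n\log n})}
$$
types. Conversely, if $\psi$ is binary and $\bd G(n,\psi)$ has a
non-binary representation, then $\psi$ has at least $2^{(n-1)/4}$ types.
\end{thm}

The first assertion gives the lower bound in~\eqref{eq:types}. The second
shows that, for the binary kernel, the constant $1/4$ is best possible.

It is convenient to drop the normalization of~$\mu$. A \emph{weighted
kernel}~$H$ is a symmetric function $h$ with values in $[0,1]$ on a
finite set of points with positive weights~$w(x)$. We put
$$
t(F,H):=\sum_{(x_i)_{i\in V(F)}}\ \prod_{i\in V(F)}w(x_i)\prod_{ij\in E(F)}h(x_i,x_j).
$$
Let $sH$ be the result of multiplying all weights by $s>0$. Let
$H\sqcup H'$ be the disjoint union, with value~$0$ between the two parts.
For $F\in\FF_n$,
\begin{equation}
\label{eq:ops}
t(F,sH)=s^{v(F)}t(F,H),\qquad t(F,H\sqcup H')=t(F,H)+t(F,H').
\end{equation}
These operations were used by Erd\H{o}s, Lov\'asz, and Spencer~\cite{ELS}
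to vary the densities of connected graphs independently. The bare
existence of a pair $\phi,\psi$ could be deduced by their method, but it
uses one parameter for each of the $2^{\Theta(n^2)}$ graphs in~$\FF_n$. We
work with a single linear relation instead.

\begin{lemma}
\label{lem:relation}
Let $H_0$ be a non-binary weighted kernel and let $H_1,\dots,H_N$ be binary
ones, where $N\ge1$ and each of $H_0,\dots,H_N$ has at most $M$ points.
Suppose that there are real numbers $c_{u,v}$ with
$$
t(F,H_0)=\sum_{u=1}^Nc_{u,v(F)}\,t(F,H_u),\qquad F\in\FF_n.
$$
Then there are a non-binary kernel~$\phi$ and a binary kernel~$\psi$, each
with at most $nNM+1$ types, such that $\bd G(n,\phi)=\bd G(n,\psi)$.
\end{lemma}

\begin{proof}
For each $u$ there are positive numbers $s_{u,i}$ and $s'_{u,i}$,
$1\le i\le n-1$, with
$$
\sum_i(s'_{u,i})^v-\sum_i(s_{u,i})^v=c_{u,v},\qquad2\le v\le n.
$$
Indeed, by Lemma~\ref{lem:jac} and the inverse function theorem we can
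solve this system with right sides $\theta^{-v}c_{u,v}$ when $\theta$ is
large, and we then multiply the solution by~$\theta$. By~\eqref{eq:ops},
the weighted kernels
$$
H_0\sqcup\bigsqcup_{u,i}s_{u,i}H_u\qquad\text{and}\qquad\bigsqcup_{u,i}s'_{u,i}H_u
$$
have the same densities on~$\FF_n$. The first is non-binary and the second
is binary. Scale both by one small factor, and add an isolated point to
each to bring its total weight up to~$1$. The densities on $\FF_n$ still
agree, so Lemma~\ref{lem:test} applies.
\end{proof}

To keep the $H_u$ small, we divide the bits that decide the edges evenly
among the vertices. This idea comes from the construction of
induced-universal graphs by Moon~\cite{Moon}; see~\cite{AKTZ} for the
bipartite case. Let $\chi_{l,m}(F)$ be the number of ordered partitions
of $V(F)$ into an independent set of size~$l$ and one of size~$m$.

\begin{lemma}
\label{lem:gadget}
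Let $l,m,K$ be positive integers with $l+m\le n$, and put
$d:=n/4+n/K+K$. On graphs $F$ with exactly $l+m$ vertices, the function
$2^{-e(F)}\chi_{l,m}(F)$ is a linear combination of at most $(n+1)^{2K}$
functions $t(F,H)$, where each $H$ is a binary weighted kernel with at
most $n2^d$ points.
\end{lemma}

\begin{proof}
Take a set $\Lambda=L\cup R$ of $l+m$ labels, with $|L|=l$ and $|R|=m$.
Split $L$ into classes $L_1,\dots,L_K$ of size at most $l/K+1$, and $R$
into classes $R_1,\dots,R_K$ of size at most $m/K+1$; empty classes are
allowed. Let $j:=\lfloor Kl/(l+m)\rfloor$. Orient all pairs between
$L_\alpha$ and $R_\beta$ toward~$R_\beta$ if $\beta-\alpha$ is congruent
modulo~$K$ to one of $1,\dots,j$, and toward~$L_\alpha$ otherwise. Write
$\Gamma(a)$ for the set of out-neighbors of the label~$a$. Then
\begin{align*}
|\Gamma(a)|&\le j\Bigl(\frac mK+1\Bigr)\le\frac{lm}{l+m}+K&&(a\in L),\\
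|\Gamma(a)|&\le(K-j)\Bigl(\frac lK+1\Bigr)\le\frac{lm}{l+m}+\frac lK+K&&(a\in R).
\end{align*}
Since $lm/(l+m)\le n/4$, we have $|\Gamma(a)|\le d$ in both cases.

For $S\subseteq\Lambda$ we define a binary weighted kernel~$H_S$. Its
points are the pairs $(a,f)$ with $a\in S$ and $f\in\{0,1\}^{\Gamma(a)}$,
and $(a,f)$ has weight $2^{-|\Gamma(a)|}$. Its value at $(a,f)$ and
$(a',f')$ is
$$
\begin{cases}
f(a')&\text{if $a'\in\Gamma(a)$,}\\
f'(a)&\text{if $a\in\Gamma(a')$,}\\
0&\text{if $a$ and $a'$ are both in $L$ or both in $R$.}
\end{cases}
$$
There are at most $n2^d$ points. Permutations within the $2K$ classes
preserve the orientation. So, up to isomorphism, $H_S$ depends only on the
sizes of the intersections of~$S$ with the classes, and there are at most
$(n+1)^{2K}$ different functions $t(\cdot,H_S)$.

For $\sigma:V(F)\to\Lambda$, give each vertex~$i$ the label $\sigma(i)$ and
an independent uniformly random table in $\{0,1\}^{\Gamma(\sigma(i))}$. Let
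$\omega(\sigma)$ be the probability that all edges of~$F$ receive the
value~$1$. Then $t(F,H_S)$ is the sum of $\omega(\sigma)$ over the
maps~$\sigma$ into~$S$, and inclusion--exclusion gives
\begin{equation}
\label{eq:sieve}
\sum_{S\subseteq\Lambda}(-1)^{|\Lambda\setminus S|}\,t(F,H_S)
=\sum_{\sigma\text{ onto }\Lambda}\omega(\sigma).
\end{equation}
When $v(F)=l+m$, the maps on the right are bijections. For a bijection,
$\omega(\sigma)=0$ unless $\sigma^{-1}(L)$ and $\sigma^{-1}(R)$ are
independent sets. If they are, then distinct edges are decided by
distinct fair bits, and $\omega(\sigma)=2^{-e(F)}$. The right side
of~\eqref{eq:sieve} is therefore $l!\,m!\,2^{-e(F)}\chi_{l,m}(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fewtypes}]
Let $H_0$ have two points of weight~$1$, with value $1/2$ between them and
value~$0$ on the diagonal. For $F\in\FF_n$,
$$
t(F,H_0)=\sum_{\substack{l,m\ge1\\l+m=v(F)}}2^{-e(F)}\chi_{l,m}(F).
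$$
Apply Lemma~\ref{lem:gadget} to every pair $(l,m)$ with $l+m\le n$, giving
the resulting kernels the coefficient~$0$ when $v(F)\ne l+m$. We obtain the
hypothesis of Lemma~\ref{lem:relation} with $N\le n^2(n+1)^{2K}$ and
$M\le n2^d$. So there is a pair $\phi,\psi$ with at most
$$
n^4(n+1)^{2K}\,2^{\,n/4+n/K+K}+1
$$
types each. The choice $K=\lceil\sqrt{n/\log n}\,\rceil$ proves the first
assertion.

For the converse, let $\psi$ have $q$ types, and split $[n]$ into sets $I$
and~$J$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. The matrix
$A_{IJ}$ is almost surely a function of the types of the $n$ vertices. By
Lemma~\ref{lem:patterns}, it takes all of its possible values with positive
probability. Hence $q^n\ge2^{\lfloor n^2/4\rfloor}\ge2^{n(n-1)/4}$.
\end{proof}

\subsection{Small rank}

The next theorem gives the lower bound in~\eqref{eq:rank} for $r\ge4$. For
$r\le3$ that bound follows from $\nrank(r)\ge4$.

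\begin{thm}
\label{thm:smallrank}
For every $n\ge4$ there is a non-binary kernel~$\phi$ of rank at most
$2n-4$ such that $\bd G(n,\phi)$ is a vertex random graph.
\end{thm}

We use Kingman's paintbox~\cite{Kingman}. Let $\pi=(\pi_0,\pi_1,\dots)$ be
a probability distribution on the labels $0,1,2,\dots$, and give the
elements of a finite set independent labels drawn from~$\pi$. The
\emph{label partition}~$\Pi$ groups together the elements that share a
nonzero label, and makes each element with label~$0$ a singleton. The
following lemma removes the label~$0$ without changing the distribution
of~$\Pi$.

\begin{lemma}
\label{lem:dust}
Let $m\ge2$. Suppose that $\pi_0>0$ and that $\pi_1,\dots,\pi_{m-1}$ are
positive and distinct. Then there is a distribution~$\pi'$ with $\pi'_0=0$
such that, on every set of at most $m$ elements, $\Pi$ has the same
distribution under $\pi'$ as under~$\pi$.
\end{lemma}

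\begin{proof}
Put $p_k:=\sum_{a\ge1}\pi_a^k$. The probability that a given partition
refines~$\Pi$ is the product of $p_{|B|}$ over its blocks~$B$ with
$|B|\ge2$. By M\"obius inversion these probabilities determine the
distribution of~$\Pi$. So it is enough to preserve $p_2,\dots,p_m$.

Let $c:=\pi_0+\dots+\pi_{m-1}$ and consider the equations
$$
\sum_{i=1}^{m-1}s_i^k+\eta^{k-1}\Bigl(c-\sum_{i=1}^{m-1}s_i\Bigr)^k
=\sum_{i=1}^{m-1}\pi_i^k,\qquad2\le k\le m.
$$
At $\eta=0$ they are solved by $s_i=\pi_i$. By Lemma~\ref{lem:jac} and the
implicit function theorem, for $\eta=1/N$ with $N$ a large integer they
have a solution with all $s_i>0$ and $\sum_is_i<c$. Replace the labels
$0,\dots,m-1$ by $m-1$ nonzero labels of masses $s_1,\dots,s_{m-1}$ and $N$
nonzero labels of mass $(c-\sum_is_i)/N$ each. Keep all the other masses,
and renumber. The result is the required~$\pi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smallrank}]
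For a distribution~$\pi$ we define a kernel~$\phi_\pi$. A vertex is
\emph{left} or \emph{right}, each with probability $1/2$. A left vertex
receives a label~$a$ drawn from~$\pi$ and an independent fair sign~$s$. A
right vertex receives independent fair signs $f(1),f(2),\dots$, and we set
$f(0):=0$. The kernel vanishes on pairs from the same side, and
$$
\phi_\pi\bigl((a,s),f\bigr)=\phi_\pi\bigl(f,(a,s)\bigr):=\tfrac12\bigl(1+sf(a)\bigr).
$$
It is binary if and only if $\pi_0=0$.

Condition on the sides of the $n$ vertices and on the labels of the left
ones. Let $\Pi$ be the label partition of the left vertices and $B(i)$ the
block containing~$i$. Record edges by $+1$ and non-edges by~$-1$. Then the
matrix between the two sides is distributed as $(s_i\,\xi_{B(i),j})$, where
all the $s_i$ and $\xi_{B,j}$ are independent fair signs. To see this, take
$\xi_{B,j}=f_j(a)$ for a block with label $a\ne0$, and note that a vertex
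with label~$0$ has a row of fair signs independent of everything else.

The conditional distribution of the graph thus depends on the labels only
through~$\Pi$. If there is at most one right vertex, it does not depend on
them at all, since the signs~$s_i$ make the entries independent. In the
remaining cases there are at most $n-2$ left vertices.

Choose $\pi$ with distinct positive masses on $0,\dots,n-3$ and no other
mass, and take $\pi'$ from Lemma~\ref{lem:dust} with $m=n-2$. Then
$\bd G(n,\phi_\pi)=\bd G(n,\phi_{\pi'})$, where $\phi_{\pi'}$ is binary and
$\phi_\pi$ is not. Finally, the left--right part of~$\phi_\pi$ is almost
everywhere equal to
$$
\tfrac12+\sum_{b=1}^{n-3}\tfrac12\,s\,\bd1(a=b)\,f(b).
$$
This is a sum of $n-2$ products of a function of $(a,s)$ and a function
of~$f$, so $\phi_\pi$ has rank at most $2(n-2)$.
\end{proof}

\begin{example}[Four vertices]
For $n=4$ only $p_2$ must be preserved. We may take $\pi_0=\pi_1=1/2$ and
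let $\pi'$ be uniform on four nonzero labels. After identical points are
merged, $\phi_\pi$ is a bipartite blockmodel with five types. The left
types have masses $\frac14,\frac18,\frac18$, the right types have masses
$\frac14,\frac14$, and the edge probabilities from the three left types
are $(\frac12,\frac12)$, $(1,0)$, and $(0,1)$. This non-binary kernel gives
a VRG on four vertices.
\end{example}

\subsection{All numbers of vertices}

Our last result shows that no threshold exists for general non-binary
kernels, even for kernels that equal $1/2$ outside a set of arbitrarily
small measure.

\begin{thm}
\label{thm:alln}
Let $\phi$ be a kernel on~$\XX$ and let $0<\varepsilon<1$. There are a
probability space~$\ZZ$, a set $Z\subseteq\ZZ$ of measure~$\varepsilon$,
and a kernel~$\widetilde\phi$ on the product space $\XX\times\ZZ$ such
that
\begin{itemize}
\item[(a)] $\widetilde\phi\bigl((x,z),(x',z')\bigr)=\phi(x,x')$ unless $z$
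and $z'$ both lie in~$Z$;
\item[(b)] $\bd G(n,\widetilde\phi)$ is a vertex random graph for
every~$n$.
\end{itemize}
\end{thm}

\begin{proof}
Given~$\pi$, let a random point of~$\ZZ$ be a pair $(a,f)$. Here $a$ is a
label drawn from~$\pi$, and $f(1),f(2),\dots$ are independent uniform
variables on $[0,1)$, independent of~$a$. With $\oplus$ denoting addition
modulo~$1$, put
$$
\widetilde\phi_\pi\bigl((x,a,f),(x',a',f')\bigr):=
\begin{cases}
\phi(x,x')&\text{if $a=0$ or $a'=0$,}\\
\bd1\bigl(f(a')\oplus f'(a)<\phi(x,x')\bigr)&\text{otherwise.}
\end{cases}
$$
Condition on $X_1,\dots,X_n$ and on the labels, and let $B(i)$ be the
block of~$\Pi$ containing~$i$. We claim that the graph is then distributed
as the one with
\begin{equation}
\label{eq:blocks}
i\sim j\quad\text{if and only if}\quad V_{i,B(j)}\oplus V_{j,B(i)}<\phi(X_i,X_j),
\end{equation}
where the $V_{i,B}$, for $i\in[n]$ and $B\in\Pi$, are independent and
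uniform on $[0,1)$. For a block with label $a\ne0$, take $V_{i,B}=f_i(a)$.
This accounts for all pairs with two nonzero labels. If $j$ has label~$0$,
then $B(j)=\{j\}$, so $V_{i,B(j)}$ occurs in~\eqref{eq:blocks} only for the
pair~$ij$. That pair is therefore joined with probability $\phi(X_i,X_j)$,
independently of all other pairs. This proves the claim.

Since $\Pi$ is independent of the~$X_i$, it follows that
$\bd G(n,\widetilde\phi_\pi)$ depends on~$\pi$ only through the
distribution of~$\Pi$ on $[n]$. Now let $\pi_0:=1-\varepsilon$ and
$\pi_a:=\varepsilon2^{-a}$ for $a\ge1$, and put
$\widetilde\phi:=\widetilde\phi_\pi$ and $Z:=\{a\ne0\}$. Then (a) holds.
For each $n\ge2$, Lemma~\ref{lem:dust} with $m=n$ supplies a binary
representation~$\widetilde\phi_{\pi'}$, and this proves~(b).
\end{proof}

\begin{remark}
If $\phi$ is non-binary, then so is~$\widetilde\phi$, and the binary
representation in~(b) must vary with~$n$. Indeed, if two kernels give the
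same random graph for all~$n$, then both are binary or neither is; see
\cite[Section~10]{Janson}, where binary kernels are called random-free.
\end{remark}

\section{Open problems}
\label{sect:open}

A factor of two remains in each of \eqref{eq:types} and~\eqref{eq:rank}.

\begin{open}
Does $\ntype(q)/\log_2q$ converge, and if so, to which number in $[4,8]$?
\end{open}

By the converse part of Theorem~\ref{thm:fewtypes}, a limit greater
than~$4$ would require examples in which every binary representation has
exponentially more types, as a function of~$n$, than the non-binary one.

\begin{open}
Does $\nrank(r)/r$ converge, and if so, to which number in $[\frac12,1]$?
\end{open}

By Remark~\ref{rmk:cliques}, a limit smaller than~$1$ cannot be established
by showing that the random graph determines the eigenvalues of every
kernel of rank~$r$.

\end{document}
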